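\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\F{\mathbf{F}}
\newcommand\R{\mathbf{R}}
\newcommand\Z{\mathbf{Z}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Nikodym{\operatorname{Nikodym}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Finite field Nikodym sets from Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, explicit construction of a Nikodym set in $\F_q^d$ that omits $\gg q^{d-1}\log^2 q$ points, for every $d \geq 2$ and every large odd prime power $q$. This implies Tao's theorem that $(\frac{d-2}{\log 2}+1+o(1))q^{d-1}\log q$ points can be omitted when $d \geq 3$, and also his conjecture that the constant can be raised to $\frac{d-1}{\log 2}$. The omitted set is a Cartesian product, and the proof needs only decimal expansions and dual bases. A variant shows that for prime $q$ the smallest Nikodym set in $\F_q^2$ has cardinality $q^2-q^{3/2-o(1)}$.
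\end{abstract}

\maketitle

\section{Introduction}

Let $\F_q$ be the field with $q=p^n$ elements, where $p$ is prime, and let $d \geq 2$. A set $N \subset \F_q^d$ is a \emph{Nikodym set} if for each $x \in \F_q^d$ there is a non-zero $v \in \F_q^d$ such that the \emph{punctured line}
$$ \{x+tv : t \in \F_q \backslash \{0\}\} $$
lies in $N$. We write $\Nikodym(d,q)$ for the least cardinality of such a set, and study it for fixed $d$ as $q \to \infty$. The earlier results most relevant to us are the following.
\begin{itemize}
\item In the plane one has
\begin{equation}\label{lower}
\Nikodym(2,q) \geq q^2-q^{3/2}-q.
\end{equation}
Indeed, the omitted points form an \emph{induced matching}, meaning that each lies on a line containing none of the others, and an induced matching in $\F_q^2$ has at most $q^{3/2}+q$ points by Vinh's incidence bound \cite{vinh}; see \cite[\S 1.1]{hpvz}. The exponent $3/2$ is attained when $q$ is a square; see \cite{tao} and its references.

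\item Omitting points independently at random saves $(d-1+o(1))q^{d-1}\log q$ points \cite[\S 2]{tao}. For $d \geq 3$ and odd $q$, Tao \cite[Theorem 1.1]{tao} improved this to
\begin{equation}\label{tao-bound}
\Nikodym(d,q) \leq q^d-\left(\frac{d-2}{\log 2}+1+o(1)\right)q^{d-1}\log q,
\end{equation}
and conjectured that
\begin{equation}\label{tao-conj}
\Nikodym(d,q) \leq q^d-\left(\frac{d-1}{\log 2}+o(1)\right)q^{d-1}\log q.
\end{equation}
His proof of \eqref{tao-bound} removes random quadrics, restores a random set, thins the result at random, and then repairs the exceptional points. It uses the Lang--Weil bound, Bennett's inequality, and a second moment argument due to Sawin.

\item Hunter, Pohoata, Verstra\"ete and Zhang \cite[Theorems 1.10, 1.11]{hpvz} obtained power savings for many $q$, starting from Ruzsa's sets without square differences. For instance, $\Nikodym(3,q) \leq q^3-c_nq^{2.1167}$ for odd $q=p^n$, with $c_n>0$ depending on $n$, and $\Nikodym(2,q) \leq q^2-q^{1+c}$ for prime $q$, with $c>0$ absolute. As they point out, their bounds do not improve \eqref{tao-bound} when $q$ is a high power of a small prime.

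\item Using totally real number fields, Pohoata \cite{pohoata} constructed, for each $\eps>0$, induced matchings in $\F_q^2$ of size $\gg_\eps q^{3/2-\eps}$ for a set of primes $q$ of positive relative density.
\end{itemize}

Our aim is a simple proof of \eqref{tao-bound} in its whole range. In Section \ref{main-sec} we prove the following stronger statement, with no use of probability, algebraic geometry, or any of the results above.

\begin{theorem}[Upper bound for all odd $q$]\label{main}
If $d \geq 2$ and $q>1000$ is an odd prime power, then
$$ \Nikodym(d,q) \leq q^d-\frac{1}{720}\,q^{d-1}(\log_{10}q)^2. $$
\end{theorem}

Since $(\log_{10} q)^2$ eventually exceeds any fixed multiple of $\log q$, both \eqref{tao-bound} and \eqref{tao-conj} follow at once. The constant has not been optimized, and the gain over those asymptotic bounds appears only for very large $q$.

In large characteristic the same method does much better. In Section \ref{plane-sec}, which is not needed for Theorem \ref{main}, we show that it reaches the exponent in \eqref{lower}.

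\begin{theorem}[Sharp exponent in the plane]\label{plane}
Suppose that $q=p^n \to \infty$ with $\log n=o(\log p)$; for instance, $q$ may range over all primes. Then
$$ \Nikodym(2,q)=q^2-q^{3/2-o(1)}. $$
\end{theorem}

\subsection{Notation}

We write $U \gg V$ if $U \geq cV$ for a constant $c>0$, which is absolute unless a subscript indicates otherwise. For $\theta \in \R/\Z$, let $\|\theta\|$ be the distance from $\theta$ to the nearest integer. We say that $\theta$ lies in a real interval if one of its representatives does.

Let $\Tr \colon \F_q \to \F_p=\Z/p\Z$ be the trace, and define
$$ \tau \colon \F_q \to \R/\Z, \qquad \tau(x) \coloneqq \frac{\Tr(x)}{p}. $$
We use only that $\Tr$ is $\F_p$-linear and not identically zero. It follows that $\tau$ is additive and takes each of the values $0,\frac1p,\dots,\frac{p-1}{p}$ exactly $q/p$ times. It also follows that the form $(x,y) \mapsto \Tr(xy)$ is non-degenerate, so that $\F_q$ has \emph{dual bases} $e_1,\dots,e_n$ and $f_1,\dots,f_n$ over $\F_p$, with $\Tr(e_kf_l)=1_{k=l}$.

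\subsection{Acknowledgments}

Several ideas used below come from earlier work. The closest is \cite{hpvz}, where lines parallel to an axis are used to pass from induced matchings to Nikodym sets, and where planar Nikodym sets are obtained by embedding high-dimensional configurations. Point sets over a subfield with a tangent hyperplane at each point (ovoids) were used to build planar sets with tangent lines by Sz\H{o}nyi et al.\ \cite{szonyi}. Separating sets of equal size by the inner products of their indicator vectors, as in Step 2, is a standard device from the theory of restricted intersections \cite{fw}. The combination of digits and spheres in Section \ref{plane-sec} is Behrend's \cite{behrend}, and the use of a positive definite form in many variables to approach the exponent $3/2$ appears in \cite{pohoata}.

\section{Proof of the upper bound}\label{main-sec}

The proof of Theorem \ref{main} has three steps.
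\begin{enumerate}
\item We omit from the plane a product $X \times Y$, where $Y$ is the preimage of a short interval under $\tau$. This leaves a Nikodym set if each element of $X$ is separated from the others by some map $x \mapsto \tau(sx)$.
\item Given two systems $u_1,\dots,u_m$ and $v_1,\dots,v_m$ that behave roughly like dual bases, the $\binom m2$ sums $u_i+u_j$ form such a set $X$.
\item Powers of ten supply such systems with $m \gg \log q$.
\end{enumerate}

\subsection{Step 1: Reduction to a separation problem}

\begin{proposition}[Omitting a product]\label{product}
Let $0<\delta \leq 1/2$, let $A$ be a finite set, and suppose that the elements $x_\alpha,s_\alpha \in \F_q$, $\alpha \in A$, satisfy
\begin{equation}\label{sep}
\|\tau(s_\alpha(x_\alpha-x_\beta))\| \geq \delta \quad \text{whenever } \alpha \neq \beta.
\end{equation}
Then $\Nikodym(d,q) \leq q^d-\delta|A|q^{d-1}$ for every $d \geq 2$.
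\end{proposition}

\begin{proof}
Set
$$ X \coloneqq \{x_\alpha : \alpha \in A\}, \qquad Y \coloneqq \{y \in \F_q : \tau(y) \in [0,\delta)\}. $$
The $x_\alpha$ are distinct by \eqref{sep}, so $|X|=|A|$. Also $|Y|=\lceil \delta p\rceil q/p \geq \delta q$. We check that $N \coloneqq \F_q^2 \backslash (X \times Y)$ contains a punctured line through each point $(x,y)$.
\begin{itemize}
\item If $x \notin X$, take the vertical line.
\item If $y \notin Y$, take the horizontal line.
\item If $x=x_\alpha$ and $y \in Y$, take the line of slope $s_\alpha$. Any other point $(x_\beta,y')$ of $X \times Y$ on this line would have $\beta \neq \alpha$ and $y-y'=s_\alpha(x_\alpha-x_\beta)$. This contradicts \eqref{sep}, since $y,y' \in Y$ gives $\|\tau(y-y')\|<\delta$.
\end{itemize}
So $N$ is a Nikodym set. Hence so is $N \times \F_q^{d-2}$ (use the same lines, with the last $d-2$ coordinates held fixed), and this set omits $|X||Y|q^{d-2} \geq \delta|A|q^{d-1}$ points.
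\end{proof}

\subsection{Step 2: Reduction to constructing almost dual systems}

We will obtain \eqref{sep} from the following statement.

\begin{proposition}[Almost dual systems]\label{dual}
If $q$ is odd, there exist $m \geq \frac13\log_{10}q$ and $u_1,\dots,u_m,v_1,\dots,v_m \in \F_q$ such that
\begin{equation}\label{ranges}
\tau(u_iv_j) \in
\begin{cases}
[\frac1{10},\frac13] & \text{if } i=j,\\[2pt]
[0,\frac1{50}] & \text{if } i \neq j.
\end{cases}
\end{equation}
\end{proposition}

To deduce Theorem \ref{main}, let $A$ be the family of two-element subsets of $\{1,\dots,m\}$, and for $\alpha \in A$ put
$$ x_\alpha \coloneqq \sum_{i \in \alpha}u_i, \qquad s_\alpha \coloneqq \sum_{j \in \alpha}v_j. $$
For distinct $\alpha,\beta \in A$ we have
$$ \tau(s_\alpha(x_\alpha-x_\beta))=\sum_{i \in \alpha \backslash \beta}\ \sum_{j \in \alpha}\tau(u_iv_j)-\sum_{i \in \beta \backslash \alpha}\ \sum_{j \in \alpha}\tau(u_iv_j). $$
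Let $h \coloneqq |\alpha \backslash \beta|=|\beta \backslash \alpha| \in \{1,2\}$. The first double sum has $h$ terms with $i=j$ and $h$ terms with $i \neq j$. The second has $2h$ terms, all with $i \neq j$. By \eqref{ranges}, the difference lies in
$$ \left[h\left(\frac1{10}-\frac2{50}\right),\ h\left(\frac13+\frac1{50}\right)\right] \subset \left[\frac1{20},\frac{19}{20}\right]. $$
Thus \eqref{sep} holds with $\delta=1/20$. For $q>1000$ we have $m \geq 2$, so
$$ \delta|A|=\frac1{20}\binom m2 \geq \frac{m^2}{80} \geq \frac{(\log_{10}q)^2}{720}, $$
and Proposition \ref{product} gives Theorem \ref{main}.

\subsection{Step 3: Construction of the almost dual systems}

We now prove Proposition \ref{dual}. First we find integers $a_1,\dots,a_r,b_1,\dots,b_r$, with $r \geq \frac13\log_{10}p$, such that the numbers $a_ib_j/p$ lie modulo $1$ in the ranges in \eqref{ranges}.

If $p<100$, take $r=1$, $a_1=1$ and $b_1=\lfloor p/3\rfloor$. Since $p \geq 3$, we have $a_1b_1/p \in [\frac16,\frac13]$.

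If $p>100$, choose $r \geq 1$ with $10^{r+1} \leq p<10^{r+2}$, so that $\log_{10}p<r+2 \leq 3r$. Take
$$ a_i \coloneqq 10^{i-1}, \qquad b_j \coloneqq \lceil p/10^j\rceil. $$
Then
\begin{equation}\label{digits}
0 \leq \frac{a_ib_j}{p}-10^{i-j-1} \leq \frac{10^{r-1}}{p} \leq \frac1{100}.
\end{equation}
The number $10^{i-j-1}$ is an integer if $i>j$, equals $\frac1{10}$ if $i=j$, and lies in $[0,\frac1{100}]$ if $i<j$. In each case $a_ib_j/p$ is in the required range.

Finally, let $e_1,\dots,e_n$ and $f_1,\dots,f_n$ be dual bases of $\F_q$, and set
\begin{equation}\label{tensor}
u_{(i,k)} \coloneqq a_ie_k, \qquad v_{(i,k)} \coloneqq b_if_k \qquad (1 \leq i \leq r,\ 1 \leq k \leq n).
\end{equation}
Then $\tau(u_{(i,k)}v_{(j,l)})$ equals $a_ib_j/p$ if $k=l$, and $0$ otherwise. After relabelling the indices, this is \eqref{ranges} with $m=rn \geq \frac13\log_{10}q$. The proofs of Proposition \ref{dual} and Theorem \ref{main} are complete. \qed

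\section{A sharper construction in large characteristic}\label{plane-sec}

To prove Theorem \ref{plane}, we replace ten by a larger base, and the two-element sets by lattice points on a sphere. The hypotheses give $p \to \infty$ and $n=p^{o(1)}$. Fix an integer $r \geq 5$, and set
$$ m \coloneqq rn, \qquad M \coloneqq \left\lfloor \frac{p^{1/(2r+2)}}{2m}\right\rfloor, \qquad B \coloneqq 4m^2M^2. $$
Then $M=p^{1/(2r+2)-o(1)}$, so we may assume $M \geq 1$. Also $B^{r+1} \leq p$.

For $1 \leq i,j \leq r$ put $a_i \coloneqq B^{i-1}$ and $b_j \coloneqq \lceil p/B^j\rceil$. As in \eqref{digits},
$$ 0 \leq \frac{a_ib_j}{p}-B^{i-j-1} \leq \frac{B^{r-1}}{p} \leq \frac1{B^2}. $$
Hence \eqref{tensor} now yields, after relabelling, elements $u_1,\dots,u_m,v_1,\dots,v_m \in \F_q$ and real numbers $\theta_{ij}$ with
$$ \tau(u_iv_j)=\frac{1_{i=j}}{B}+\theta_{ij} \pmod 1, \qquad 0 \leq \theta_{ij} \leq \frac2{B^2}. $$

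The squared Euclidean length of a vector in $\{1,\dots,M\}^m$ takes at most $mM^2$ values. So there is a set $A$ of at least $M^{m-2}/m$ such vectors, all of the same length. For $\alpha \in A$ put
$$ x_\alpha \coloneqq \sum_{i=1}^m \alpha_iu_i, \qquad s_\alpha \coloneqq \sum_{j=1}^m \alpha_jv_j. $$
For distinct $\alpha,\beta \in A$ we have
$$ \tau(s_\alpha(x_\alpha-x_\beta))=\frac{\alpha\cdot(\alpha-\beta)}{B}+\sum_{i,j=1}^m(\alpha_i-\beta_i)\alpha_j\theta_{ij} \pmod 1. $$
The last sum has absolute value at most $2m^2M^2/B^2=1/(2B)$. Since $|\alpha|=|\beta|$, the integer $\alpha\cdot(\alpha-\beta)$ equals $\frac12|\alpha-\beta|^2$, and so lies between $1$ and $mM^2 \leq B/4$. The right-hand side therefore lies in $[\frac1{2B},\frac12]$, and \eqref{sep} holds with $\delta=1/(2B)$. By Proposition \ref{product},
$$ q^2-\Nikodym(2,q) \geq \frac{qM^{m-4}}{8m^3} \geq \frac{qM^{(r-4)n}}{8m^3}=q^{1+\frac{r-4}{2r+2}-o(1)}. $$
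As $r$ can be taken arbitrarily large, $q^2-\Nikodym(2,q) \geq q^{3/2-o(1)}$. Together with \eqref{lower}, this proves Theorem \ref{plane}. \qed

\end{document}
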